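\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Global solutions for the Baer--Nunziato model]
{Global entropy solutions for the barotropic\\ Baer--Nunziato model with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional barotropic Baer--Nunziato system has a global
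entropy solution for arbitrary bounded or finite-energy densities and velocities,
when the initial volume fractions are positive, Lipschitz in a mass variable, and
constant near infinity. Resonance and vacuum may occur, and the number of phases
and their adiabatic exponents are arbitrary. The solution is the limit of a
truncated fractional step scheme. Compactness comes from compensated compactness
and a cubic estimate for the interaction between the phases.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Baer--Nunziato equations for a mixture of $n\ge2$ inviscid
barotropic fluids, each with its own velocity and pressure. In one space dimension
and without relaxation terms they are, for $k=1,\dots,n$,
\begin{align}
&\pa_t\alpha_k+u_I\pa_x\alpha_k=0,\label{e1}\\
&\pa_tm_k+\pa_x(m_ku_k)=0,\label{e2}\\
&\pa_t(m_ku_k)+\pa_x(m_ku_k^2+\alpha_kp_k)
 =p_k\pa_x\alpha_k-\beta_k\sum_lp_l\pa_x\alpha_l.\label{e3}
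\end{align}
Phase $k$ has volume fraction $\alpha_k$, density $\rho_k$, partial mass
$m_k=\alpha_k\rho_k$, velocity $u_k$ and pressure $p_k=\kappa_k\rho_k^{\gamma_k}$,
where $\sum_k\alpha_k=1$, $\kappa_k>0$ and $\gamma_k>1$. The interfacial terms are
specified by constants $\chi_k\ge0$ with $\sum_k\chi_k=1$, through
\[
M=\sum_k\chi_km_k,\qquad N=\sum_k\chi_km_ku_k,\qquad
u_I=\frac NM,\qquad \beta_k=\frac{\chi_km_k}{M}.
\]
We put $u_k=0$ where $\rho_k=0$, and $u_I=\beta_k=0$ where $M=0$.

For $n=2$ the right-hand side of \eqref{e3} is $p_I\pa_x\alpha_k$ with
$p_I=\beta_2p_1+\beta_1p_2$. The choice $\chi=(1,0)$ gives the closure
$(u_I,p_I)=(u_1,p_2)$ of Baer and Nunziato \cite{BN}, while $\chi=(\frac12,\frac12)$
makes $u_I$ the velocity of the center of mass, cf.~\cite{CGHS}. For general $n$ and
$\chi=(1,0,\dots,0)$ we obtain the multiphase model of H\'erard \cite{He} in the
form studied in \cite{Sa,SS}. With $E_k=\frac12\rho_ku_k^2+p_k/(\gamma_k-1)$,
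admissible solutions are selected by the phasic energy inequalities (see \cite{Sa})
\begin{equation}\label{e4}
\pa_t(\alpha_kE_k)+\pa_x\big(\alpha_k(E_k+p_k)u_k\big)
\le u_Ip_k\pa_x\alpha_k-\beta_ku_k\sum_lp_l\pa_x\alpha_l.
\end{equation}
The right-hand sides add up to zero, so these imply the local inequality for the
total energy.

The system has $3n-1$ unknowns and is not in conservation form. Its characteristic
speeds $u_I$ and $u_k\pm\sqrt{p_k'}$ cross each other, and the eigenvectors can fail
to span at the resonant states $|u_k-u_I|=\sqrt{p_k'}$. The existence theory for
models of this type covers smooth solutions for a short time away from resonance
\cite{CHSS,SS}, Riemann problems \cite{AW,SWK}, and, through the general theory
\cite{BB}, data of small variation near a strictly hyperbolic state. For variants
with a single velocity there are global results for small smooth data with
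relaxation \cite{BCT,BCG}, and for large data with viscosity \cite{No,KN}. To our
knowledge, global existence for \eqref{e1}--\eqref{e3} with large data has been
open, even for two phases and smooth initial values.

To describe our data, let
\[
\theta_k=\tfrac12(\gamma_k-1),\quad r_k=\theta_k^{-1}\sqrt{p_k'(\rho_k)},\quad
W_k=|u_k|+r_k,\quad D_{kl}=|u_k-u_l|+r_k+r_l.
\]
Thus $r_k$ is a multiple of $\rho_k^{\theta_k}$, and $u_k\pm r_k$ are the Riemann
invariants of phase $k$. We prescribe
\begin{equation}\label{e5}
(\alpha_k,\rho_k,u_k)(x,0)=(\alpha_k^0,\rho_k^0,u_k^0)(x),\qquad
\rho_k^0\ge0,\quad \textstyle\sum_k\alpha_k^0=1,
\end{equation}
with $\alpha_k^0$ locally absolutely continuous, and require that, for some positive
constants $K,L,\ua,A$ and all $k$,
\begin{align}
&\int_\R\rho_k^0\,(W_k^0-K)_+^2\,dx<\infty,\qquad
\alpha_k^0\ge\ua,\qquad |\pa_x\alpha_k^0|\le LM^0,\label{H1}\\
&\pa_x\alpha_k^0=0\ \text{ for }|x|>A,\qquad
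\int_{-\infty}^{-A}M^0\,dx>0,\qquad \int_A^\infty M^0\,dx>0.\label{H2}
\end{align}
The first condition in \eqref{H1} holds for all bounded $(\rho_k^0,u_k^0)$ and for
all data of finite energy. If $M^0$ is locally bounded away from zero, the other
conditions say only that the $\alpha_k^0$ are positive Lipschitz functions that are
constant near $+\infty$ and near $-\infty$.

We say that $\pa_te+\pa_xq\le g$ holds \emph{with initial value $e^0$} if
$e,q,g,e^0$ are locally integrable up to $t=0$ and
\[
\iint_{t>0}(e\varphi_t+q\varphi_x+g\varphi)\,dx\,dt+\int_\R e^0\varphi(x,0)\,dx\ge0
\qquad\text{for }0\le\varphi\in C_c^\infty(\R^2).
\]
Equations are understood in the same way.

\begin{definition}\label{D}
Functions $\alpha_k>0$, $\rho_k\ge0$, $u_k$ on $\R\times[0,\infty)$, with
$\sum_k\alpha_k=1$, form an \emph{entropy solution} of \eqref{e1}--\eqref{e5} if
\begin{enumerate}
\item[(i)] each $\alpha_k$ is continuous, belongs to $W^{1,1}_\loc$, equals
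$\alpha_k^0$ at $t=0$, and satisfies \eqref{e1} a.e., with $\pa_x\alpha_k=0$ a.e.\ on
$\{M=0\}$;
\item[(ii)] \eqref{e2}, \eqref{e3} and \eqref{e4} hold with the initial values given
by \eqref{e5}.
\end{enumerate}
\end{definition}

The nonconservative terms are here pointwise products of functions, so no choice of
paths or kinetic relations is involved. We shall prove the following.

\begin{theorem}\label{T}
Under \eqref{H1} and \eqref{H2}, problem \eqref{e1}--\eqref{e5} has a global entropy
solution. It satisfies $\alpha_k\ge\ua$, $|\pa_x\alpha_k|\le LM$ and, for all $T,X>0$
and all $k,l$,
\begin{equation}\label{e6}
\operatorname*{ess\,sup}_{0<t<T}\int_{-X}^XE_k\,dx
+\int_0^T\!\!\int_{-X}^X\big(\rho_kW_k^3+\rho_k\rho_lD_{kl}^2(W_k+W_l)\big)dx\,dt<\infty.
\end{equation}
It also satisfies the entropy inequalities \eqref{ent} below for every convex
$\psi\in C^2(\R)$ with $\psi''$ bounded. If the data have finite mass and energy,
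assumption \eqref{H2} can be dropped.
\end{theorem}

No smallness is assumed and the relative velocities are unrestricted. The theorem
does not cover volume fractions that jump or vanish, and it does not assert
uniqueness.

The proof writes $\alpha_k$ as a function of a mass potential while staying in
Eulerian variables, a device that Frid, Holden and Karlsen \cite{FHK} used for the
entropy of a single gas. Each phase then solves the isentropic Euler equations with
sources such as $\rho_kp_l$, which are controlled neither by the energy nor by the
usual invariant regions. The main step is to bound the last term in \eqref{e6}. We use
an interaction functional of the type due to Bony \cite{Bo} and Varadhan (see
\cite{GP}), together with an odd entropy of quadratic growth as in Lions, Perthame
and Tadmor \cite{LPT}. The sources have the same cubic size as the quantity being
estimated, and we absorb them by a weight that is exponential in the mass. The passage
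to the limit uses the finite-energy compactness theory of LeFloch and Westdickenberg
\cite{LW} and Chen and Perepelitsa \cite{CP}.

\section{Background results}
We begin with a single gas, and drop the index $k$:
\begin{equation}\label{euler}
\pa_t\rho+\pa_x(\rho u)=0,\qquad \pa_t(\rho u)+\pa_x(\rho u^2+p)=0.
\end{equation}
Write $U=(\rho,\rho u)$. Let $\nu$ be the probability measure on $[-1,1]$ with density
proportional to $(1-s^2)^{(3-\gamma)/(2\gamma-2)}$. Brackets $\la\cdot\ra$ denote the
average in $s$ with respect to $\nu$, functions of $\xi$ being evaluated at
$\xi=u+rs$. We have
\begin{equation}\label{mom}
\la s\ra=\la s^3\ra=0,\qquad \la s^2\ra=\theta/\gamma,\qquad p=\theta\rho r^2\la s^2\ra.
\end{equation}
The weak entropy pairs of \eqref{euler} are \cite{LPT}
\[
\eta^\psi=\rho\la\psi\ra,\qquad q^\psi=\rho\la(u+\theta rs)\psi\ra,\qquad \psi\in C^2(\R),
\]
and $\eta^\psi$ is a convex function of $U$ when $\psi$ is convex. The choices
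$\psi=1,\xi,\frac12\xi^2$ give mass, momentum and energy, with their fluxes.

We need two known theorems. The first comes from the vanishing viscosity method. It
was completed for all $\gamma>1$ in \cite{LPT,LPS}, following \cite{DP,DCL}.

\begin{theorem}\label{TA}
If $W\le B$ at $t=0$, then \eqref{euler} has a global weak solution with $W\le B$
such that $\pa_t\eta^\psi+\pa_xq^\psi\le0$, with its initial value, for every convex
$\psi\in C^2(\R)$.
\end{theorem}

By the equations, such a solution is weakly-$*$ continuous in time and its support
spreads with speed at most $B$. The second theorem is the compactness framework of
\cite[Sections 5--8]{CP}; see also \cite{LW} for $\gamma\le5/3$.

\begin{theorem}\label{TB}
Let $\gamma>1$, and consider a sequence of functions $U$ on an open subset of $\R^2$.
Suppose that $\rho^{\gamma+1}+\rho W^3$ is bounded in $L^1_\loc$ and that
$\pa_t\eta^\psi+\pa_xq^\psi$ is precompact in $H^{-1}_\loc$ for each
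$\psi\in C_c^2(\R)$. Then a subsequence converges a.e.
\end{theorem}

By Murat's lemma \cite{Mu}, the second hypothesis holds if
$\pa_t\eta^\psi+\pa_xq^\psi$ is locally bounded in the space of measures and
$\eta^\psi,q^\psi$ are bounded in $L^{2+\eps}_\loc$ for some $\eps>0$.

\medskip
We now pass to the mixture, and write $\la\cdot\ra_k$, $\eta_k^\psi$, $q_k^\psi$ for
the quantities of phase $k$. Our volume fractions will always satisfy
\begin{equation}\label{b}
\alpha_k\ge\ua,\qquad \pa_x\alpha_k=b_kM,\qquad \pa_t\alpha_k=-b_kN,\qquad |b_k|\le L.
\end{equation}
Then \eqref{e2}--\eqref{e3} is formally the system \eqref{euler} for $U_k$, with mass
created at the rate $G_k$ and with the added acceleration $F_k$, where
\[
G_k=-\frac{b_k}{\alpha_k}(u_kM-N)=-\frac{b_k}{\alpha_k}\sum_l\chi_lm_l(u_k-u_l),
\qquad F_k=-\chi_k\sum_lb_lp_l.
\]
The corresponding entropy inequalities, for convex $\psi$, are
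\begin{equation}\label{ent0}
\pa_t\eta_k^\psi+\pa_xq_k^\psi\le\sigma_k[\psi]
:=\rho_kG_k\la\psi+\theta_kr_ks\psi'\ra_k+\rho_kF_k\la\psi'\ra_k.
\end{equation}
Set
\begin{gather*}
P_{kl}[\psi]=\chi_lm_l\,\rho_k\theta_kr_k\la s\psi-(u_k-u_l)s\psi'\ra_k,\qquad
Q_{kl}[\psi]=\chi_lm_l\,p_k\la\psi'\ra_l,\\
S_k[\psi]=\sum_l\big(b_kP_{kl}[\psi]-b_lQ_{lk}[\psi]\big),\qquad
S=\sum_kS_k=\sum_{k,l}b_k(P_{kl}-Q_{kl}).
\end{gather*}
Since $q_k^\psi-u_k\eta_k^\psi=\rho_k\theta_kr_k\la s\psi\ra_k$, it follows from
\eqref{b} that
\begin{equation}\label{prod}
\alpha_k\sigma_k[\psi]+\eta_k^\psi\pa_t\alpha_k+q_k^\psi\pa_x\alpha_k=S_k[\psi].
\end{equation}
Hence, for Lipschitz $\alpha_k$, inequality \eqref{ent0} is equivalent to
\begin{equation}\label{ent}
\pa_t(\alpha_k\eta_k^\psi)+\pa_x(\alpha_kq_k^\psi)\le S_k[\psi].
\end{equation}
By \eqref{mom},
\begin{equation}\label{PQ}
P_{kl}[\psi]=Q_{kl}[\psi]=\chi_lm_lp_k\psi'(u_l)
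\quad\text{for polynomials $\psi$ of degree at most $2$}.
\end{equation}
So \eqref{ent} with $\psi=\pm1$, $\pm\xi$ and $\frac12\xi^2$ is exactly \eqref{e2},
\eqref{e3} and \eqref{e4}.

Define measures $f_k\ge0$ and $\phi_k$ in the variable $\xi$, supported in
$[u_k-r_k,u_k+r_k]$, by
\[
\la f_k,\psi\ra=\alpha_k\eta_k^\psi,\qquad \la\phi_k,\psi\ra=\alpha_kq_k^\psi.
\]
Let $f=\sum f_k$ and $\phi=\sum\phi_k$. The total mass and momentum are
$m=\la f,1\ra$ and $j=\la\phi,1\ra$. Since $|\phi_k|\le CW_kf_k$ and
$\la\xi^2\ra_k\ge cW_k^2$,
\begin{equation}\label{flux}
\la|\phi|,1+|\xi|\ra\le C\la f,1+\xi^2\ra.
\end{equation}
For functions $H(\xi,\xi')$ and $\psi(\xi)$ put
\[
I[H]=\la\phi\otimes f-f\otimes\phi,H\ra,\qquad J[\psi]=\la m\phi-jf,\psi\ra.
\]
Then $I[\psi(\xi)-\psi(\xi')]=2J[\psi]$, and
\begin{equation}\label{J}
J[\psi]=\sum_{k,l}m_km_l\Big(\theta_kr_k\la s\psi\ra_k
+\tfrac12(u_k-u_l)\big(\la\psi\ra_k-\la\psi\ra_l\big)\Big).
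\end{equation}
We measure the interaction of the phases by
\[
B_2=\sum_{k,l}m_km_lD_{kl}^2,\quad B_3=\sum_{k,l}m_km_lD_{kl}^3,\quad
B_*=\sum_{k,l}m_km_lD_{kl}^2(W_k+W_l),
\]
where the terms $k=l$ are included. Finally, we fix the odd function
\[
\Psi(\xi)=\xi\sqrt{1+\xi^2},\qquad\text{for which}\quad
\Psi'\ge|\xi|,\quad |\Psi''|\le3,\quad \Psi'-2|\xi|\in L^\infty.
\]

\begin{lemma}\label{L:alg}
If $\alpha_k\ge\ua$ and $|b_k|\le L$, the following hold with constants $c,C>0$
independent of the state.
\begin{enumerate}
\item[(i)] $|P_{kl}[\psi]|+|Q_{kl}[\psi]|\le Cm_km_lD_{kl}^2\sup|\psi'|$, the supremum
being taken over the supports of $f_k$ and $f_l$. Moreover,
$|S[\psi]|+|J[\psi]|\le CB_2\|\psi'\|_\infty$.
\item[(ii)] $S[\psi]=0$ for polynomials of degree at most $2$, and
$|S[\psi]|\le CB_3\|\psi''\|_\infty$ in general.
\item[(iii)] $I[\xi-\xi']\ge cB_2$, \ $I[\Psi(\xi-\xi')]\ge cB_3$, \ and
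$\la\phi,\Psi\ra\ge c\sum_km_kW_k^3$.
\item[(iv)] $J[\Psi]\ge cB_*-CB_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{mom}, \eqref{J} and the bounds
$|\la s\psi\ra_k|\le r_k\sup|\psi'|$ and
$|\la\psi\ra_k-\la\psi\ra_l|\le D_{kl}\|\psi'\|_\infty$.

The first claim in (ii) follows from \eqref{PQ}. By the same identity we may subtract
from $\psi$ its tangent at $u_k$ when computing $P_{kl}-Q_{kl}$. Then
$|\psi'|\le D_{kl}\|\psi''\|_\infty$ on the two supports, and (i) applies.

For (iii), let $g$ be odd and continuous. Then
$I[g(\xi-\xi')]=\sum_{k,l} m_km_lI_{kl}[g]$ where, with $v=u_k-u_l$,
\[
I_{kl}[g]=\iint(v+\theta_kr_ks-\theta_lr_ls')\,g(v+r_ks-r_ls')\,d\nu_k(s)\,d\nu_l(s').
\]
Split the first factor into its three terms, and use the symmetry of $\nu_k$ and
$\nu_l$. With $y=r_ks-r_ls'$, the first term gives the average of
$\frac12v\,(g(y+v)-g(y-v))$. The second gives the average of
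\[
\tfrac12\theta_kr_ks\,\big(g(v-r_ls'+r_ks)-g(v-r_ls'-r_ks)\big),
\]
and the third is analogous. So $I_{kl}[g]\ge0$ if $g$ is nondecreasing, and
$I_{kl}[g]>0$ if $g$ is strictly increasing and $(v,r_k,r_l)\ne0$. Continuity and
homogeneity in $(v,r_k,r_l)$ give $I_{kl}[\xi]\ge cD_{kl}^2$ and
$I_{kl}[\xi|\xi|]\ge cD_{kl}^3$. Since $\Psi-\frac12\xi|\xi|$ is odd and
nondecreasing, also $I_{kl}[\Psi]\ge cD_{kl}^3$. Taking $u_l=r_l=0$ in this
inequality yields the bound for $\la\phi,\Psi\ra$.

For (iv), insert $\la\Psi\ra_k=\Psi(u_k)+O(r_k^2)$ and
$\la s\Psi\ra_k=r_k\la s^2\ra_k\Psi'(u_k)+O(r_k^2)$ in \eqref{J}. As
$\Psi'\ge|\xi|$, we get
\[
J[\Psi]\ge c\sum_{k,l}m_km_l\big(r_k^2|u_k|+(u_k-u_l)^2(|u_k|+|u_l|)\big)-CB_3.
\]
The claim follows because $W_k+W_l\le2\min(|u_k|,|u_l|)+D_{kl}$.
\end{proof}

\section{Proof of Theorem \ref{T}}
We assume \eqref{H1} and \eqref{H2}. The case of finite mass and energy is treated at
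the end.

\subsection{Construction of approximate solutions}
The approximation depends on a large integer $R$, which we omit from the notation
until Section~\ref{S:conv}. We solve the system exactly for a short time, discard
phase $k$ wherever $W_k>R$, and start again. Discarded matter carries energy at least
of order $R^2$ per unit mass, so little mass is lost.

Let $Y^0$ be the primitive of $M^0$ with $Y^0(A)=-Y^0(-A)=:\ell_0$. By \eqref{H1} and
\eqref{H2} we have $\alpha_k^0=a_k^0(Y^0)$, where the functions $a_k^0\ge\ua$ are
$L$-Lipschitz on $\R$, add up to $1$, and are constant on each side of
$[-\ell_0,\ell_0]$. There are also $\delta,A'>0$ with
$\pm Y^0(\pm A')\ge\ell_0+4\delta$. Put $\ell=\ell_0+\delta$, and let $a_k$ be the
mollification of $a_k^0$ with radius $\delta/R$. Then $a_k'(y)=0$ for $|y|\ge\ell$.

For bounded, compactly supported densities $\rho=(\rho_1,\dots,\rho_n)$, let
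$\cY[\rho]$ be the solution of
\begin{equation}\label{ode}
Y_x=\sum_k\chi_ka_k(Y)\rho_k,\qquad Y=Y_-\ \text{ near }x=-\infty.
\end{equation}
It is nondecreasing. By Gronwall's lemma, $\rho\mapsto\cY[\rho]$ is Lipschitz from
bounded subsets of $L^1$ to $L^\infty$. Throughout the construction, a state
$(\rho_k,u_k)_k$ determines
\[
Y=\cY[\rho],\qquad \alpha_k=a_k(Y),\qquad b_k=a_k'(Y),
\]
and through them all the quantities of Section 2. In particular $Y_x=M$.

As initial state we take $(\rho_k^0,u_k^0)$ on $\{|x|\le R,\ W_k^0\le R\}$ and vacuum
elsewhere. The constant $Y_-$ is fixed by requiring $Y(0,0)=Y^0(0)$. Gronwall's lemma,
started at $x=0$, shows that $Y(\cdot,0)\to Y^0$ locally uniformly as $R\to\infty$.
Thus, for large $R$,
\begin{equation}\label{buffer}
\pm Y(\pm A',0)\ge\ell+2\delta.
\end{equation}

\begin{lemma}\label{L:loc}
There is $\tau=\tau(R)>0$ with the following property. Every compactly supported state
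with $W_k\le R$ for all $k$ is the initial value of compactly supported functions
$U_k$ on $\R\times[0,\tau]$, weakly-$*$ continuous in time, such that $W_k\le2R$ and
\eqref{ent0} holds for $t<\tau$, with its initial value, for all convex $\psi\in C^2$.
Moreover, $Y$ is Lipschitz and $Y_t=-N$, so that \eqref{b} holds.
\end{lemma}

\begin{proof}
We use fractional steps (cf.~\cite{DCL}) of length $h$, with $\tau/h$ an integer. On
each interval $((i-1)h,ih)$ we evolve every phase by Theorem~\ref{TA}. At $t=ih$ we
compute $G_k,F_k$ from the state at $ih-$ and replace $(\rho_k,u_k)$ by
$(\rho_ke^{hG_k},u_k+hF_k)$ on $\{\rho_k>0\}$. As long as all $W_k\le2R$, we have
$|G_k|+|F_k|\le C(R)$, so each replacement increases $W_k$ by at most $C(R)h$. Hence
the resulting functions $U_k^h$ satisfy $W_k\le2R$ up to a time $\tau(R)\le1$, and
their supports lie in a fixed compact set. By Taylor's formula the jump of
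$\eta_k^\psi$ at $ih$ is
\begin{equation}\label{taylor}
h\,\sigma_k[\psi]\big|_{t=ih-}+O(h^2).
\end{equation}

For convex $\psi$, the distribution $\pa_t\eta_k^\psi+\pa_xq_k^\psi$ is the sum of
these jumps and a nonpositive measure. Integrating over the strip shows that the mass
of this measure is bounded uniformly in $h$. Every $\psi\in C_c^2$ is a difference of
convex $C^2$ functions, so Theorem~\ref{TB} gives $U_k^h\to U_k$ a.e.\ along a
subsequence.

We also need convergence at the grid times. Let $\bar U_k^h(t)=U_k^h(ih-)$ for
$(i-1)h<t<ih$. By \eqref{euler}, $\bar U_k^h\rightharpoonup U_k$. The energy
inequality and weak lower semicontinuity give
$\iint E_k(\bar U_k^h)\le\iint E_k(U_k^h)$, and the right-hand side tends to
$\iint E_k(U_k)$. The kinetic and internal energies are both convex, so each of their
integrals converges. The uniform convexity of $L^{\gamma_k}$ now gives
$\bar\rho_k^h\to\rho_k$ strongly, and expanding the square gives
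$\iint\bar\rho_k^h(\bar u_k^h-u_k)^2\to0$. Thus $\bar U_k^h\to U_k$ in $L^1$, and
$\cY[\bar\rho^h]\to\cY[\rho]$ in $L^1(0,\tau;L^\infty)$. Summing \eqref{taylor}
against a test function and letting $h\to0$, we obtain \eqref{ent0} with its initial
value. The cases $\psi=\pm1,\pm\xi$ give weak continuity in time and
\begin{equation}\label{cont}
\pa_t\rho_k+\pa_x(\rho_ku_k)=\rho_kG_k.
\end{equation}

It remains to identify $Y_t$. By \eqref{cont}, the primitive in $x$ of
$\rho_k(t')-\rho_k(t)$ is $O(|t'-t|)$ uniformly. Since $a_k(Y(t))$ has bounded
variation in $x$, integration by parts shows that the same is true of the primitive of
$a_k(Y(t))(\rho_k(t')-\rho_k(t))$. Subtracting \eqref{ode} at the two times and using
Gronwall's lemma, we find that $Y$ is Lipschitz in $t$. The product rule and
\eqref{cont} now give
\[
\pa_tm_k+\pa_x(m_ku_k)=b_k\rho_k(Y_t+u_kM)+m_kG_k=b_k\rho_k(Y_t+N).
\]
So the bounded function $V=Y_t+N$ satisfies
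$V_x=M_t+N_x=(\sum_k\chi_kb_k\rho_k)V$. It vanishes near $x=-\infty$, hence
everywhere.
\end{proof}

Let $t_i=i\tau$. On each interval $[t_i,t_{i+1})$ we use Lemma~\ref{L:loc}. At
$t_i>0$ we put $\rho_k=u_k=0$ on $O_{k,i}=\{x:W_k(x,t_i-)>R\}$ and leave
$(\rho_k,u_k)$ unchanged elsewhere. This defines the approximate solution for all
$t\ge0$.

The truncation changes $Y$, and hence $\alpha_k$. Write $\pm$ for the values at
$t_i\pm$, and let
\[
\Delta_i=\sum_k\int_{O_{k,i}}\rho_k^-\,dx,\qquad C_0=e^{L(2\ell+2)/\ua}.
\]
As long as $Z=Y^+-Y^-$ satisfies $|Z|\le1$, equation \eqref{ode} gives
\[
|Z_x|\le\frac L{\ua}\,\one_{\{|Y^+|\le\ell+1\}}Y_x^+\,|Z|+\sum_k\one_{O_{k,i}}\rho_k^-.
\]
Therefore
\begin{equation}\label{jumpY}
\|Y^+-Y^-\|_\infty\le C_0\Delta_i\qquad\text{whenever }C_0\Delta_i<1.
\end{equation}
The jump of $f_k$ at $t_i$ is
\begin{equation}\label{jumpf}
[f_k]_i=-\one_{O_{k,i}}f_k^-
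+\Big(\frac{\alpha_k^+}{\alpha_k^-}-1\Big)\one_{\R\setminus O_{k,i}}f_k^-.
\end{equation}

We next collect the entropy inequalities in one equation. Fix $T>0$, and extend
$f_k,\phi_k,S_k$ by zero outside $0<t<T$. Consider a strip $t_i\le t\le t'$, where
$t'=\min(t_{i+1},T)$. By weak lower semicontinuity, \eqref{ent0} holds on this strip
with the terminal value $\eta_k^\psi(t'-)$ as well. Its defect is linear in $\psi$, is
nonnegative for convex $\psi$, and vanishes when $\psi$ is affine on $[-2R,2R]$. As in
\cite{LPT}, it therefore equals $\la\tilde\mu_k,\psi''\ra$ for a finite measure
$\tilde\mu_k\ge0$ in $(x,t,\xi)$, supported in $|\xi|\le2R$. Multiply by $\alpha_k$,
use \eqref{prod}, and add over the strips. With $\mu_k=\alpha_k\tilde\mu_k$ on each
strip, we obtain in $\mathcal D'(\R^2)$, for every $\psi\in C^2$,
\begin{equation}\label{kin}
\pa_t\la f_k,\psi\ra+\pa_x\la\phi_k,\psi\ra
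=S_k[\psi]+\la\omega_k,\psi\ra-\la\mu_k,\psi''\ra,
\end{equation}
where
\[
\omega_k=f_k(0)\,\delta_{t=0}+\sum_{0<t_i<T}[f_k]_i\,\delta_{t=t_i}-f_k(T-)\,\delta_{t=T}.
\]
We write $\mu=\sum\mu_k$ and $\omega=\sum\omega_k$. For fixed $R$, all these objects
have compact support.

\subsection{A priori estimates}
Choose a smooth even function $\psi_0$ that vanishes on $[-K,K]$, with
$0\le\psi_0''\le2$ and $\psi_0''=2$ for $|\xi|\ge K+1$. Then
$\psi_0\le(|\xi|-K)_+^2$, and $\xi^2-\psi_0$ is Lipschitz. For $X\ge1$ put
\[
\zeta(x)=\min(1,e^{X-|x|}),\qquad \Theta(x,\xi)=\zeta\,(1+\xi^2)+(1-\zeta)\psi_0,\qquad
\cE(t)=\int_\R\la f,\Theta\ra\,dx.
\]
Note that $|\zeta'|\le\zeta$ and
\begin{equation}\label{Theta}
\Theta\ge\max\big(\zeta(1+\xi^2),\psi_0\big),\quad
\Theta_{\xi\xi}\ge2\zeta,\quad |\Theta_x|\le C\zeta(1+|\xi|).
\end{equation}

\begin{lemma}\label{L:en}
Let $T>0$, $X\ge X_0(T)$ and $R\ge R_0(T,X)$. Then $b_k=0$ for $|x|\ge X$ and $t<T$.
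Moreover, with $C$ independent of $R$,
\begin{gather}
\sup_{0\le t<T}\cE(t)+\int\Theta\,d|\omega|+\int\Theta_{\xi\xi}\,d\mu\le C,\label{en}\\
\sum_{0<t_i<T}\Delta_i\le\frac C{R^2},\qquad
\sum_{0<t_i<T}\int_{-X}^X\la|[f_k]_i|,1+|\xi|\ra\,dx\le\frac CR.\label{small}
\end{gather}
\end{lemma}

\begin{proof}
In this proof the constants may depend on $T$, but not on $X$ or $R$. Considering the
cases $W_k\le2K$ and $W_k>2K$, we see that
$\rho_k(1+W_k^2)\le C+C\rho_k(W_k-K)_+^2$. Hence $\cE(0)\le CX$ by \eqref{H1}.

Let $X\ge A'$, and let $T_*\le T$ be the largest time such that
$\pm Y(\pm X,t)\ge\ell$ for $t<T_*$. It is positive by \eqref{buffer}. For $t<T_*$ the
$b_k$ vanish where $\zeta<1$, so $S[\Theta]=0$ by Lemma~\ref{L:alg}(ii). We test
\eqref{kin}, with $T$ replaced by $t\le T_*$, against $\Theta$. By \eqref{flux} and
\eqref{Theta},
\begin{equation}\label{gron}
\cE(t-)+\int\Theta_{\xi\xi}\,d\mu\le CX+\sum_{0<t_i<t}\big(\cE(t_i+)-\cE(t_i-)\big)
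+C\int_0^t\cE\,dt'.
\end{equation}
Let $d_i=\sum_k\int_{O_{k,i}}\la f_k^-,\Theta\ra\,dx\le\cE(t_i-)$. For large $R$ we
have
\begin{equation}\label{high}
\la f_k^-,\Theta\ra\ge m_k\la\psi_0\ra_k\ge c\rho_kW_k^2\quad\text{on }O_{k,i},
\qquad\text{so that}\quad \Delta_i\le Cd_i/R^2.
\end{equation}
Suppose that $\cE(t_i-)\le R$. Then $\Delta_i\le C/R$ and \eqref{jumpY} applies. The
second terms in \eqref{jumpf}, taken in absolute value and integrated against
$\Theta$, contribute at most
\begin{equation}\label{second}
C\Delta_i\,\cE(t_i-)\le Cd_i/R\le\tfrac12d_i.
\end{equation}
Thus $\cE(t_i+)-\cE(t_i-)\le-\frac12d_i$. Induction on $i$ and Gronwall's lemma in
\eqref{gron} give a constant $C_1$ such that, if $R\ge C_1X$ is large,
\begin{equation}\label{en1}
\cE(t-)+\int\Theta_{\xi\xi}\,d\mu+\tfrac12\sum_{0<t_i<t}d_i\le C_1X
\qquad\text{for }t\le T_*.
\end{equation}

We show that $T_*=T$. Take a smooth function $\Gamma$ with $0\le\Gamma\le1$, equal to
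$1$ on $(-\infty,\ell+\delta]$ and to $0$ on $[\ell+2\delta,\infty)$. Set
$\Pi(t)=\int_0^X\Gamma(Y)\,dx$, so that $\Pi(0)\le A'$ by \eqref{buffer}. Between the
times $t_i$, since $N^2\le M\sum_k m_ku_k^2$ and $M=Y_x$,
\[
|\Pi'(t)|=\Big|\int_0^X\Gamma'(Y)N\,dx\Big|\le\|\Gamma'\|_{L^2}\,\cE(t)^{1/2}\le C\sqrt X.
\]
By \eqref{jumpY}, \eqref{high} and \eqref{en1}, the jumps of $\Pi$ add up to at most
$CX^2/R^2\le C$. So $\Pi(T_*-)\le A'+C\sqrt X<X$ if $X\ge X_0(T)$. As $Y$ is
nondecreasing in $x$, this forces $Y(X,T_*-)>\ell+\delta$. In the same way
$Y(-X,T_*-)<-\ell-\delta$. A jump of $Y$ at $T_*$ has size at most $C/R<\delta$, and
$Y$ is continuous from the right in $t$. Hence $T_*<T$ is impossible.

Now \eqref{en} follows from \eqref{en1}, \eqref{jumpf} and \eqref{second}. So does
\eqref{small}, in view of \eqref{high} and the bound $1+W_k\le2W_k^2/R$ on $O_{k,i}$.
\end{proof}

From now on $T,X,R$ are as in Lemma~\ref{L:en} and $\cQ=(-X,X)\times(0,T)$. Constants
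may depend on $T$ and $X$, but not on $R$. We introduce the weight
\[
w=e^{\Lambda z},\qquad z(x,t)=\int_{-\infty}^x\zeta^2m\,dx',
\]
with a parameter $\Lambda\ge0$. Only constants written $C_\Lambda$ depend on
$\Lambda$. By \eqref{en} we have $1\le w\le C_\Lambda$. A superscript $\eps$ denotes
mollification in $(x,t)$, and $w_\eps=\exp(\Lambda z^\eps)$. Equation \eqref{kin} with
$\psi=1$ and estimate \eqref{en} give
\begin{equation}\label{z}
z_x^\eps=(\zeta^2m)^\eps,\qquad z_t^\eps=-(\zeta^2j)^\eps+\Omega_\eps,\qquad
\int_\R\sup_x|\Omega_\eps|\,dt\le C,
\end{equation}
where $\Omega_\eps=\int_{-\infty}^x(\zeta^2\la\omega,1\ra+2\zeta\zeta'j)^\eps\,dx'$.

\begin{lemma}\label{L:int}
We have $\iint\zeta^2B_2\,dx\,dt\le C$. Furthermore, if $H\in C^2(\R^2)$ satisfies
\begin{equation}\label{H}
\begin{gathered}
|H|\le C(1+|\xi|)(1+|\xi'|),\\
|H_\xi|+|H_{\xi\xi}|\le C(1+|\xi'|),\qquad |H_{\xi'}|+|H_{\xi'\xi'}|\le C(1+|\xi|),
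\end{gathered}
\end{equation}
then $\big|\iint w\,\zeta^2I[H]\,dx\,dt\big|\le C_\Lambda$.
\end{lemma}

\begin{proof}
Put $\hat f=(\zeta f)^\eps$ and $\hat\phi=(\zeta\phi)^\eps$. Since $S$ is supported
where $\zeta=1$, equation \eqref{kin} gives $\pa_t\hat f+\pa_x\hat\phi=\Sigma$, where
\[
\la\Sigma,\psi\ra=\big(S[\psi]+\la\zeta\omega+\zeta'\phi,\psi\ra-\la\zeta\mu,\psi''\ra\big)^\eps.
\]
By \eqref{flux}, \eqref{Theta}, \eqref{en} and Lemma~\ref{L:alg}(i), there is a
measure $\varsigma\ge0$ on $\R^2$ of mass at most $C$ such that
\begin{equation}\label{Sigma}
|\la\Sigma,\psi\ra|\le(\varsigma+C\zeta^2B_2)^\eps
\quad\text{whenever}\quad |\psi|\le1+|\xi|,\ \ |\psi'|,|\psi''|\le1.
\end{equation}
For affine $\psi$ the term with $B_2$ is absent, because $S[\psi]=0$.

Let $\Phi_\eps(x,t,\xi)=\int_{-\infty}^x\la\hat f(x',t),H(\xi,\cdot)\ra\,dx'$. By
\eqref{en},
\begin{equation}\label{first}
\sup_t\int_\R\la\hat f,1+|\xi|\ra\,dx\le C,\qquad
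|\Phi_\eps|\le C(1+|\xi|),\qquad |\pa_\xi\Phi_\eps|\le C.
\end{equation}
The integral over $\R^2$ of
$\pa_t\la\hat f,w_\eps\Phi_\eps\ra+\pa_x\la\hat\phi,w_\eps\Phi_\eps\ra$ is zero.
Expanding it and using \eqref{z}, we find
\begin{align*}
-\iint w_\eps\la\hat\phi\otimes\hat f&-\hat f\otimes\hat\phi,H\ra\,dx\,dt\\
={}&\iiint_{x'<x}w_\eps(x,t)
 \la\Sigma(x)\otimes\hat f(x')+\hat f(x)\otimes\Sigma(x'),H\ra\,dx'\,dx\,dt\\
&+\Lambda\iint w_\eps\Omega_\eps\la\hat f,\Phi_\eps\ra\,dx\,dt\\
&+\Lambda\iint w_\eps\la(\zeta^2m)^\eps\hat\phi-(\zeta^2j)^\eps\hat f,\Phi_\eps\ra\,dx\,dt.
\end{align*}
In the first term on the right we apply \eqref{Sigma} to $H(\cdot,\xi')$ and to
$H(\xi,\cdot)$, and then use \eqref{first}. This bounds the term by
$C_\Lambda(1+\iint\zeta^2B_2)$. The second term is bounded by $C_\Lambda$, by
\eqref{z} and \eqref{first}.

Now let $\eps\to0$ with $R$ fixed. The left-hand side tends to
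$-\iint w\zeta^2I[H]$, and the third term tends to $\Lambda\iint w\zeta^3J[\Phi]$,
where $\Phi$ is defined like $\Phi_\eps$ with $\zeta f$ in place of $\hat f$. Indeed,
for polynomial $H$ this is bounded convergence of mollifications. The general case
follows by uniform approximation of $H$ on $[-2R,2R]^2$. Since
$|J[\Phi]|\le CB_2$ by Lemma~\ref{L:alg}(i), we arrive at
\[
\Big|\iint w\zeta^2I[H]\,dx\,dt\Big|\le C_\Lambda\Big(1+\iint\zeta^2B_2\,dx\,dt\Big).
\]
For $\Lambda=0$ and $H=\xi-\xi'$ the integral of $B_2$ does not arise on the right, so
Lemma~\ref{L:alg}(iii) gives the first claim. The second then follows.
\end{proof}

The kernel $\Psi(\xi-\xi')$, which would control $B_3$, does not satisfy \eqref{H}. On
the other hand, $J[\Psi]$ is coercive only up to an error of size $B_3$. The next
lemma uses the fact that the difference of the two corresponding kernels does satisfy
\eqref{H}.

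\begin{lemma}\label{L:cub}
We have $\iint_{\cQ}\big(B_3+B_*+\sum_k\rho_kW_k^3\big)\,dx\,dt\le C$.
\end{lemma}

\begin{proof}
Let $H=\Psi(\xi-\xi')-\Psi(\xi)+\Psi(\xi')$. This function vanishes on both axes, and
its second derivatives are bounded, with $|H_{\xi\xi'}|\le3$. Hence
$|H|\le3|\xi||\xi'|$, $|H_\xi|\le3|\xi'|$ and $|H_{\xi'}|\le3|\xi|$, so \eqref{H}
holds. Lemmas~\ref{L:int} and \ref{L:alg}(iii) give
\begin{equation}\label{c1}
c_1\iint w\zeta^2B_3\,dx\,dt\le\iint w\zeta^2J[\Psi]\,dx\,dt+C_\Lambda,
\end{equation}
with $c_1>0$ independent of $\Lambda$.

Next put $\Psi_0=\operatorname{sgn}(\xi)\psi_0$ and
$\tilde\Theta=\zeta\Psi+(1-\zeta)\Psi_0$. Then $\Psi-\Psi_0$ is Lipschitz,
$|\tilde\Theta|\le\Theta$ and $|\tilde\Theta_{\xi\xi}|\le2\Theta_{\xi\xi}$. By
\eqref{kin},
\begin{equation}\label{odd}
\pa_t\la f,\tilde\Theta\ra+\pa_x\la\phi,\tilde\Theta\ra=S[\Psi]+\varpi,
\end{equation}
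where the measure
$\varpi=\la\omega,\tilde\Theta\ra-\la\mu,\tilde\Theta_{\xi\xi}\ra
+\zeta'\la\phi,\Psi-\Psi_0\ra$
has total variation at most $C$, by \eqref{en} and \eqref{flux}. Test \eqref{odd}
against $w_\eps$ and use \eqref{z}. The terms containing $\varpi$ and $\Omega_\eps$
are bounded by $C_\Lambda$, and $|S[\Psi]|\le C_2\zeta^2B_3$ by
Lemma~\ref{L:alg}(ii). Letting $\eps\to0$, we get
\[
\Lambda\iint w\zeta^2J[\tilde\Theta]\,dx\,dt\le C_2\iint w\zeta^2B_3\,dx\,dt+C_\Lambda.
\]
Now $|J[\Psi]-J[\tilde\Theta]|=(1-\zeta)|J[\Psi-\Psi_0]|\le CB_2$. So
Lemma~\ref{L:int} yields
\begin{equation}\label{c2}
\Lambda\iint w\zeta^2J[\Psi]\,dx\,dt\le C_2\iint w\zeta^2B_3\,dx\,dt+C_\Lambda,
\end{equation}
with $C_2$ independent of $\Lambda$.

Choose $\Lambda=(C_2+1)/c_1$. All the integrals are finite for fixed $R$, so
\eqref{c1} and \eqref{c2} give $\iint w\zeta^2B_3\le C$. Then \eqref{c2} and
Lemma~\ref{L:alg}(iv) give $\iint w\zeta^2B_*\le C$. The right-hand side of
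\eqref{odd} is now known to have total variation at most $C$. Testing \eqref{odd}
against $\max(-X,\min(x,X))$, we obtain $\iint_{\cQ}\la\phi,\Psi\ra\le C$, and
Lemma~\ref{L:alg}(iii) completes the proof.
\end{proof}

\subsection{Convergence proof}\label{S:conv}
We check the hypotheses of Theorem~\ref{TB} for each phase. The diagonal terms of
$B_2$ and $B_3$ show that $\rho_k^{\gamma_k+1}$ and $\rho_k^{2+3\theta_k}$ are bounded
in $L^1(\cQ)$. So is $\rho_kW_k^3$, by Lemma~\ref{L:cub}.

Let $\psi\in C_c^2(\R)$. Where $\psi(u_k+r_ks)\ne0$ we have
$|u_k+\theta_kr_ks|\le C(1+r_k)$. Hence
$|\eta_k^\psi|+|q_k^\psi|\le C\rho_k(1+r_k)$, which is bounded in the Lebesgue space
of exponent $(2+3\theta_k)/(1+\theta_k)>2$ on $\cQ$. Furthermore, in $\cQ$,
\[
\pa_t\eta_k^\psi+\pa_xq_k^\psi=\sigma_k[\psi]-\la\tilde\mu_k,\psi''\ra
-\sum_i\one_{O_{k,i}}\eta_k^\psi(t_i-)\,\delta_{t=t_i}.
\]
Here $|\sigma_k[\psi]|\le C\sum_lm_km_l(D_{kl}+D_{kl}^2)\le C(m^2+B_2)$ and
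$\tilde\mu_k\le\mu/\ua$, while the last sum has mass at most $C\sum_i\Delta_i$. So the
right-hand side is bounded in the space of measures on $\cQ$.

We restore the superscript $R$. By Theorem~\ref{TB} and a diagonal argument in $T$ and
$X$, along a subsequence
\[
(\rho_k^R,\rho_k^Ru_k^R)\to(\rho_k,\rho_ku_k)\qquad\text{a.e.\ in }\R\times(0,\infty).
\]
The limit momentum vanishes where $\rho_k=0$, because of the energy bound. Thus
$u_k^R\to u_k$ a.e.\ on $\{\rho_k>0\}$, and Fatou's lemma gives \eqref{e6}.

Next we consider the volume fractions. We have $Y_x^R=M^R$ and $Y_t^R=-N^R$, apart
from jumps whose total size is $O(R^{-2})$ by \eqref{jumpY} and \eqref{small}. Also
$Y^R(\cdot,0)\to Y^0$ locally uniformly. So $Y^R$ is bounded in $BV(\cQ)$, and along a
further subsequence
\[
Y^R\to Y\ \text{ a.e.},\qquad \alpha_k^R\to\alpha_k:=a_k^0(Y)\ \text{ a.e.},\qquad
b_k^R\overset{*}{\rightharpoonup}b_k\ \text{ in }L^\infty.
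\]
In particular $m_k^R\to m_k=\alpha_k\rho_k$ in $L^2(\cQ)$.

Let $\psi\in C^2$ have bounded derivative, and let $V^R$ be $P_{kl}^R[\psi]$ or
$Q_{kl}^R[\psi]$. For measurable $\mathcal Z\subset\cQ$, Lemma~\ref{L:alg}(i),
H\"older's inequality and Lemma~\ref{L:cub} give
\[
\iint_{\mathcal Z}|V^R|
\le C\Big(\iint_{\mathcal Z}m_k^Rm_l^R\Big)^{1/3}\Big(\iint_{\cQ}B_3^R\Big)^{2/3}
\le C\Big(\iint_{\mathcal Z}m_k^Rm_l^R\Big)^{1/3}.
\]
So $V^R$ is equi-integrable, and it tends to zero in $L^1$ on $\{\rho_k\rho_l=0\}$. On
the complement of this set it converges a.e. Hence
$P_{kl}^R[\psi]\to P_{kl}[\psi]$ and $Q_{kl}^R[\psi]\to Q_{kl}[\psi]$ in $L^1(\cQ)$,
and therefore $S_k^R[\psi]\to S_k[\psi]$ weakly in $L^1(\cQ)$. The functions
$\alpha_k\eta_k^\psi$, $\alpha_kq_k^\psi$ and $m_ku_k$ are bounded by
$C\rho_k(1+W_k)^2$. The same argument, with the bound on $\rho_k(1+W_k)^3$, shows that
they converge in $L^1(\cQ)$. Their initial values converge in $L^1(-X,X)$ by dominated
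convergence, except for those of the flux, which are not needed.

It follows that \eqref{b} holds in the limit, with initial value $\alpha_k^0$. Since
$N=u_IM$, this gives \eqref{e1}. By \eqref{e6}, $M(t)$ is bounded in
$L^{\min\gamma_k}(-X,X)$ and $N(t)$ is bounded in $L^1(-X,X)$, uniformly for a.e.\
$t<T$. So $\alpha_k$ is uniformly H\"older continuous in $x$, and Lipschitz in $t$
with values in $L^1(-X,X)$. It therefore has a continuous representative, and part (i)
of Definition~\ref{D} holds.

We now test \eqref{kin} against
$0\le\varphi\in C_c^\infty((-X,X)\times(-\infty,T))$, with $\psi$ convex and $\psi'$
bounded. The term with $\mu_k$ has a sign, and the jumps at the times $t_i$ contribute
$O(1/R)$ by \eqref{small}. In the limit we obtain \eqref{ent} with its initial value.
In particular, \eqref{e2} and \eqref{e3} hold.

Let $\psi\in C^2$ be convex with $\psi''$ bounded. Choose convex $\psi_i\in C^2$ with
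$\psi_i=\psi$ on $[-i,i]$, with $\psi_i''\le\psi''$, and with $\psi_i''$ compactly
supported. Then $|\psi_i'|\le C(1+|\xi|)$ uniformly in $i$. For the limit solution,
Lemma~\ref{L:alg}(i) gives
\[
|\eta_k^{\psi_i}|\le C\rho_k(1+W_k)^2,\quad |q_k^{\psi_i}|\le C\rho_k(1+W_k)^3,\quad
|S_k[\psi_i]|\le C(B_2+B_*).
\]
These bounds are integrable on $\cQ$, and the first is also locally integrable at
$t=0$. Dominated convergence extends \eqref{ent} to $\psi$. The choice
$\psi=\frac12\xi^2$ gives \eqref{e4}, so part (ii) of Definition~\ref{D} holds.

Finally, suppose that the data have finite mass and energy, and drop \eqref{H2}. Any
primitive $Y^0$ of $M^0$ is bounded, say by $\ell_0$, so again
$\alpha_k^0=a_k^0(Y^0)$ with $a_k^0$ constant on each side of $[-\ell_0,\ell_0]$. We
use the same construction with $\delta=1$, and take $\zeta\equiv1$ in the estimates.
Then $\cE(0)\le C$, and $S[\Theta]=0$ everywhere. Thus \eqref{en1} holds up to time
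$T$ without \eqref{buffer} or the argument involving $\Pi$. The vanishing of $b_k$ for
$|x|\ge X$ served only to ensure that $S$ is supported where $\zeta=1$, which is now
automatic. The rest of the proof is unchanged, with $X\ge1$ arbitrary. This proves
Theorem~\ref{T}. \qed

\begin{thebibliography}{99}

\bibitem{AW} N.~Andrianov and G.~Warnecke, The Riemann problem for the Baer--Nunziato
two-phase flow model, \emph{J. Comput. Phys.} 195 (2004), 434--464.

\bibitem{BN} M.~R. Baer and J.~W. Nunziato, A two-phase mixture theory for the
deflagration-to-detonation transition (DDT) in reactive granular materials,
\emph{Int. J. Multiphase Flow} 12 (1986), 861--889.

\bibitem{BB} S.~Bianchini and A.~Bressan, Vanishing viscosity solutions of nonlinear
hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{Bo} J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de
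l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees \'Equations aux
D\'eriv\'ees Partielles}, 1987.

\bibitem{BCG} C.~Burtea, T.~Crin-Barat and P.~Gonin-Joubert, On the relaxation towards
mechanical equilibrium for two-pressure compressible flows, arXiv:2602.01890.

\bibitem{BCT} C.~Burtea, T.~Crin-Barat and J.~Tan, Relaxation limit for a damped
one-velocity Baer--Nunziato model to a Kapila model, arXiv:2109.07746.

\bibitem{CP} G.-Q. Chen and M.~Perepelitsa, Vanishing viscosity limit of the
Navier--Stokes equations to the Euler equations for compressible fluid flow,
\emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{CGHS} F.~Coquel, T.~Gallou\"et, J.-M. H\'erard and N.~Seguin, Closure laws
for a two-fluid two-pressure model, \emph{C. R. Math. Acad. Sci. Paris} 334 (2002),
927--932.

\bibitem{CHSS} F.~Coquel, J.-M. H\'erard, K.~Saleh and N.~Seguin, Two properties of
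two-velocity two-pressure models for two-phase flows, \emph{Commun. Math. Sci.} 12
(2014), 593--600.

\bibitem{DCL} X.~Ding, G.-Q. Chen and P.~Luo, Convergence of the fractional step
Lax--Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics,
\emph{Comm. Math. Phys.} 121 (1989), 63--84.

\bibitem{DP} R.~J. DiPerna, Convergence of the viscosity method for isentropic gas
dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{FHK} H.~Frid, H.~Holden and K.~H. Karlsen, $L^\infty$ solutions for a model
of polytropic gas flow with diffusive entropy, arXiv:1009.1458.

\bibitem{GP} F.~Golse and B.~Perthame, Optimal regularizing effect for scalar
conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{He} J.-M. H\'erard, A class of compressible multiphase flow models,
\emph{C. R. Math. Acad. Sci. Paris} 354 (2016), 954--959.

\bibitem{KN} M.~Kalousek and \v S.~Ne\v casov\'a, On existence of weak solutions to a
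Baer--Nunziato type system, arXiv:2406.08383.

\bibitem{LW} P.~G. LeFloch and M.~Westdickenberg, Finite energy solutions to the
isentropic Euler equations with geometric effects, \emph{J. Math. Pures Appl.} 88
(2007), 389--429.

\bibitem{LPS} P.-L. Lions, B.~Perthame and P.~E. Souganidis, Existence and stability
of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian
and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B.~Perthame and E.~Tadmor, Kinetic formulation of the
isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994),
415--431.

\bibitem{Mu} F.~Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est
compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{No} A.~Novotn\'y, Weak solutions for a bi-fluid model for a mixture of two
compressible non interacting fluids, \emph{Sci. China Math.} 63 (2020), 2399--2414.

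\bibitem{Sa} K.~Saleh, A relaxation scheme for a hyperbolic multiphase flow model.
Part I: barotropic EOS, arXiv:1803.10600.

\bibitem{SS} K.~Saleh and N.~Seguin, Some mathematical properties of a barotropic
multiphase flow model, \emph{ESAIM Proc. Surveys} 69 (2020), 70--78.

\bibitem{SWK} D.~W. Schwendeman, C.~W. Wahle and A.~K. Kapila, The Riemann problem and
a high-resolution Godunov method for a model of compressible two-phase flow,
\emph{J. Comput. Phys.} 212 (2006), 490--526.

\end{thebibliography}
\end{document}
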